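\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{Remark}{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\al}{{\alpha}}
\newcommand{\de}{{\delta}}
\newcommand{\lm}{{\lambda}}
\newcommand{\Om}{{\Omega}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Cheeger inequalities via antisymmetry]
{Cheeger inequalities for unbounded graph Laplacians via antisymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} \noindent We give a short proof of the Cheeger inequality
of Bauer, Keller and Wojciechowski for weighted graphs with an intrinsic
metric. Once the edges are oriented along the test function, a single
cancellation replaces both the co-area formula and the discrete substitute
for the chain rule.
\end{abstract}
\maketitle

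\section{Introduction}

In 2012 Bauer, Keller and Wojciechowski \cite{BKW} showed that the bottom of
the spectrum of a weighted graph Laplacian is at least $\al^{2}/2$, where
$\al$ is an isoperimetric constant in which each boundary edge is weighted by
its length in an intrinsic metric. The earlier discrete versions of Cheeger's
inequality \cite{Ch} due to Dodziuk \cite{Do} and Dodziuk/Kendall \cite{DK}
require a bound on the degree or a normalization of the operator. The proof
in \cite{BKW} applies the area and co-area formulae to the square of a test
function $u$, factors $|u(x)^{2}-u(y)^{2}|$ and uses the Cauchy--Schwarz
inequality. As graphs have no chain rule, this leaves a factor $u(x)+u(y)$,
which has to be separated by a further estimate. The other proofs known to
us, see \cite{KLW,KM}, follow the same scheme. So do those of the closely
related earlier bounds of Lawler/Sokal \cite{LS} and Chen/Wang
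\cite[Theorem~1.1]{CW}, the latter of which covers unbounded forms over
probability spaces.

In this note we shorten the argument. We orient every edge towards the
smaller value of $u^{2}$ and use that the quadratic form of an antisymmetric
matrix is zero. For characteristic functions this fact produces the boundary
measure, and for $u$ itself it produces the differences $u(x)-u(y)$. Neither
$|u(x)^{2}-u(y)^{2}|$ nor $u(x)+u(y)$ occurs. Apart from the definitions of
$\al$ and of an intrinsic metric, the only estimate is one application of the
Cauchy--Schwarz inequality. The same cancellation gives the sharper bound
$1-\sqrt{1-\al^{2}}$ of \cite[Theorem~3.2]{BKW} without the case distinction
and the restriction on the metric made there.

The ingredients have a history of their own. On manifolds, pairing $u^{2}$
with the divergence of a vector field is an idea implicit in the work of
McKean \cite{McK}. Grieser \cite{Gr} derives Cheeger's inequality for domains
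in this way, taking the field from a max flow min cut theorem, and his
computation is the closest model for ours. For graphs, flows were brought
into the subject by Alon \cite{Al}. We need no existence theorem for flows,
since our field may depend on $u$ and can simply be written down. Signed edge
lengths and their divergence appear in \cite[Theorem~6.2]{BKW}, following
Dodziuk/Karp \cite{DKa}, where they serve to bound $\al$ from below. Finally,
testing the isoperimetric inequality on level sets is Cheeger's idea, and
sorting the vertices for this purpose is standard, see e.g.\ \cite{Chu}. We
keep this step, so our contribution is a shorter route from the level sets to
the spectral bound and not a way around them.

Section~\ref{setup} fixes the notation. Section~\ref{main} contains the
theorems, their proofs and a comparison with the usual argument. Potentials
are added in Section~\ref{potentials}.

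\section{The set up}\label{setup}

We work in the setting of \cite{BKW}.

\subsection{Graphs}
Throughout, $X$ is a countably infinite set, $m:X\to(0,\infty)$ and
$m(W)=\sum_{x\in W}m(x)$ for $W\subseteq X$. The edge weights
$b:X\times X\to[0,\infty)$ satisfy $b(x,y)=b(y,x)$, $b(x,x)=0$ and
$$n(x)=\sum_{y\in X}b(x,y)<\infty$$
for all vertices. The graph need not be locally finite or connected.

\subsection{Intrinsic metrics}
We fix a pseudo metric $d$ on $X$ which is \emph{intrinsic}, meaning that
$$\sum_{y\in X}b(x,y)d(x,y)^{2}\leq m(x),\qquad x\in X.$$
Since $2d\le 1+d^{2}$, the sum $\sum_{y}b(x,y)d(x,y)$ is finite for each $x$.
All our test functions have finite support, so the sums over edges in the
proofs converge absolutely.

\subsection{Isoperimetric constant}
For finite $W\subseteq X$ and non-empty $U\subseteq X$ put
$$|\partial W|=\sum_{x\in W}\sum_{y\notin W}b(x,y)d(x,y),\qquad
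\al(U)=\inf_{\emptyset\neq W\subseteq U\text{ finite}}
\frac{|\partial W|}{m(W)}.$$
We abbreviate $\al=\al(X)$ and let $\al_{\infty}$ be the supremum of
$\al(X\setminus K)$ over all finite $K\subseteq X$.

\subsection{Graph Laplacians}
We write $\|\cdot\|$ for the norm of $\ell^{2}(X,m)$ and $C_{c}(X)$ for the
finitely supported real functions. The Laplacian $L$ is the selfadjoint
operator in $\ell^{2}(X,m)$ associated with the form
$$Q(u)=\frac{1}{2}\sum_{x,y\in X}b(x,y)(u(x)-u(y))^{2},$$
whose domain $D$ is the closure of $C_{c}(X)$ in the form norm
$(Q(u)+\|u\|^{2})^{1/2}$. Let $\lm_{0}(L)$ and $\lm_{0}^{\mathrm{ess}}(L)$ be
the infima of its spectrum and of its essential spectrum. As $C_{c}(X)$ is
dense in $D$, the variational principle reads
\begin{equation}\label{e:var}
\lm_{0}(L)=\inf\{Q(u)\mid u\in C_{c}(X),\ \|u\|=1\}.
\end{equation}

\section{Cheeger inequalities}\label{main}

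\subsection{Main results}
The main theorem is \cite[Theorem~3.1]{BKW}.

\begin{thm}\label{t:main} For every graph and every intrinsic metric,
$$\lm_{0}(L)\ge\frac{\al^{2}}{2}.$$
\end{thm}

We also obtain its two companions, \cite[Theorems~3.2 and~3.3]{BKW}.

\begin{thm}\label{t:bounded} If $m\ge n$, then $\al\le1$ and
$$\lm_{0}(L)\ge 1-\sqrt{1-\al^{2}}.$$
\end{thm}

\begin{thm}\label{t:ess} For every graph and every intrinsic metric,
$$\lm_{0}^{\mathrm{ess}}(L)\ge\frac{\al_{\infty}^{2}}{2}.$$
\end{thm}

\begin{Remark} In \cite{BKW}, Theorem~\ref{t:bounded} carries the additional
hypothesis that either $d\ge1$ on all edges or $d\le1$ on all edges. For the
normalized Laplacian with the combinatorial metric the bound is classical,
see \cite{F,M}. Theorem~\ref{t:ess} is stated in \cite{BKW} for the case that
$C_{c}(X)$ lies in the domain of $L$. We avoid this hypothesis by a standard
dimension count, for which we claim no novelty. See \cite{LSt} for general
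results of this kind.
\end{Remark}

\subsection{The form estimate}
All of the work is done in the next lemma.

\begin{lemma}\label{l:form} If $u\in C_{c}(X)$ is supported in $U\subseteq X$
and $\|u\|=1$, then $\al(U)^{2}\le 2Q(u)$.
\end{lemma}

\begin{proof}
List the vertices so that $u(x_{1})^{2}\ge u(x_{2})^{2}\ge\dots$, the support
of $u$ being $\{x_{1},\dots,x_{N}\}$, and put
$$v(x_{i},x_{j})=\sgn(j-i)\,d(x_{i},x_{j}),\qquad
h(x)=\sum_{y\in X}b(x,y)v(x,y).$$
Since $bv$ is antisymmetric, the finite sum
$\sum_{x,y}b(x,y)v(x,y)f(x)f(y)$ vanishes for every $f\in C_{c}(X)$. Hence,
\begin{equation}\label{e:key}
\sum_{x\in X}f(x)^{2}h(x)=\sum_{x,y\in X}b(x,y)\,v(x,y)f(x)\,(f(x)-f(y)).
\end{equation}

First let $f$ be the characteristic function of
$W_{k}=\{x_{1},\dots,x_{k}\}$, $k\le N$. Only pairs with $x\in W_{k}$ and
$y\notin W_{k}$ contribute on the right, and $v=d$ on these pairs. Thus,
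$$\sum_{x\in W_{k}}h(x)=|\partial W_{k}|\ge\al(U)\sum_{x\in W_{k}}m(x).$$
Multiply by $u(x_{k})^{2}-u(x_{k+1})^{2}\ge0$ and sum over $k\le N$ to get
\begin{equation}\label{e:average}
\sum_{x\in X}u(x)^{2}h(x)\ge\al(U)\sum_{x\in X}u(x)^{2}m(x)=\al(U).
\end{equation}

Now let $f=u$. By \eqref{e:average}, \eqref{e:key} and the Cauchy--Schwarz
inequality,
$$\al(U)^{2}\le
\Big(\sum_{x\in X}u(x)^{2}\sum_{y\in X}b(x,y)d(x,y)^{2}\Big)\,2Q(u)\le 2Q(u),$$
where the last step holds because $d$ is intrinsic.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Take $U=X$ in Lemma~\ref{l:form} and use \eqref{e:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
Let $u\in C_{c}(X)$ with $\|u\|=1$. The terms of \eqref{e:key} containing
$f(y)$ sum to zero, so we may replace $f(y)$ by $tf(y)$ for any $t\in\R$.
The last step in the proof of Lemma~\ref{l:form} then gives
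\begin{align*}
\al^{2}&\le\sum_{x,y\in X}b(x,y)(u(x)-tu(y))^{2}\\
&=2tQ(u)+(1-t)^{2}\sum_{x\in X}u(x)^{2}n(x)\le 2tQ(u)+(1-t)^{2}.
\end{align*}
For $t=1-Q(u)$ this says $(1-Q(u))^{2}\le1-\al^{2}$. Hence $\al\le1$ and
$Q(u)\ge1-\sqrt{1-\al^{2}}$, and we conclude by \eqref{e:var}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ess}]
Let $K$ be finite and let $u\in D$ vanish on $K$. Choose $u_{j}\in C_{c}(X)$
converging to $u$ in the form norm. Then $u_{j}\to0$ pointwise on the finite
set $K$, so $u_{j}1_{X\setminus K}\to u$ in the form norm as well. Therefore,
Lemma~\ref{l:form} yields $2Q(u)\ge\al(X\setminus K)^{2}\|u\|^{2}$.

Let $\lm<\al(X\setminus K)^{2}/2$ and let $E\subseteq D$ be the spectral
subspace of $L$ for $(-\infty,\lm]$. As $Q(u)\le\lm\|u\|^{2}$ on $E$, no
non-zero element of $E$ vanishes on $K$. Thus $\dim E\le\#K$, which implies
$\lm_{0}^{\mathrm{ess}}(L)\ge\lm$. It remains to take the supremum over $\lm$
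and $K$.
\end{proof}

\subsection{Comparison with the co-area argument}
With $\|u\|=1$ and $\Om_{t}=\{u^{2}>t\}$, the usual proof
\cite[Lemmas~3.4 and~3.5]{BKW} is the chain
\begin{align*}
\al&=\al\int_{0}^{\infty}m(\Om_{t})\,dt
\le\int_{0}^{\infty}|\partial\Om_{t}|\,dt\\
&\overset{\mathrm{(a)}}{=}
\frac12\sum_{x,y\in X}b(x,y)d(x,y)|u(x)^{2}-u(y)^{2}|\\
&\le Q(u)^{\frac12}
\Big(\frac12\sum_{x,y\in X}b(x,y)d(x,y)^{2}(u(x)+u(y))^{2}\Big)^{\frac12}\\
&\overset{\mathrm{(b)}}{\le} Q(u)^{\frac12}
\Big(2\sum_{x\in X}u(x)^{2}\sum_{y\in X}b(x,y)d(x,y)^{2}\Big)^{\frac12}
\le(2Q(u))^{\frac12}.
\end{align*}
Step (a) is the co-area formula, which is proved by determining for each edge
the levels at which it is cut. Step (b) combines
$(r+s)^{2}\le2r^{2}+2s^{2}$ with a symmetrization. The textbook variants with
sorted vertices or a random threshold contain both steps as well.

The proof of Lemma~\ref{l:form} retains the first line, as the finite sum
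leading to \eqref{e:average}, and the identity \eqref{e:key} takes the place
of both (a) and (b). The left side of \eqref{e:average} is in fact equal to
the right side of (a), but this never has to be verified. Step (b) disappears
because the factor $v(x,y)u(x)$ in \eqref{e:key} involves $u$ at one endpoint
only, which is exactly the form in which the intrinsic property applies.

\section{Potentials}\label{potentials}
In \cite[Section~4]{BKW} a potential $c:X\to[0,\infty)$ is handled by
doubling the graph. The argument above accommodates it directly. Let $L_{c}$
be the operator associated with the closure of the form
$Q_{c}(u)=Q(u)+\sum_{x}c(x)u(x)^{2}$ on $C_{c}(X)$. Suppose that
$\de:X\to[0,\infty)$ satisfies
$$\sum_{y\in X}b(x,y)d(x,y)^{2}+c(x)\de(x)^{2}\le m(x),\qquad x\in X,$$
and define $\al_{c}$ like $\al$, with $|\partial W|+\sum_{x\in W}c(x)\de(x)$
in place of $|\partial W|$.

\begin{thm} Under these assumptions, $\lm_{0}(L_{c})\ge\al_{c}^{2}/2$.
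\end{thm}

\begin{proof}
Let $u\in C_{c}(X)$ with $\|u\|=1$, and take $v$, $h$ and $W_{k}$ as in the
proof of Lemma~\ref{l:form}. The sum of $h+c\de$ over $W_{k}$ is at least
$\al_{c}m(W_{k})$, so \eqref{e:average} holds with $h+c\de$ and $\al_{c}$ in
place of $h$ and $\al(U)$. By \eqref{e:key},
$$\al_{c}\le\sum_{x,y\in X}b(x,y)\,v(x,y)u(x)\,(u(x)-u(y))
+\sum_{x\in X}c(x)\,\de(x)u(x)\,u(x).$$
The Cauchy--Schwarz inequality, applied to the two sums together, and the
assumption on $\de$ give
$\al_{c}^{2}\le 2Q(u)+\sum_{x}c(x)u(x)^{2}\le 2Q_{c}(u)$. The variational
principle for $Q_{c}$ now yields the claim.
\end{proof}

\end{document}
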